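\documentclass{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem*{theorem*}{Theorem}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\newcommand{\dnf}{\mathop{\mathpalette\Ind{}}\nolimits}
\newcommand{\nd}{\dnf^{d}}

\newcommand{\K}{\mathbf{K}}
\newcommand{\ce}{\mathfrak{C}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\lea}{\le_{\K}}
\newcommand{\gtp}{\mathbf{tp}}
\newcommand{\rest}{\upharpoonright}
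\newcommand{\cl}{\operatorname{cl}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Leq}{\equiv^{L}}

\title[The existence of simple independence relations]{The tree property and the existence of simple independence relations in abstract elementary classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct simple independence relations in abstract elementary classes (AECs) from the failure of the tree property.

\begin{theorem*}
Let $\K$ be an AEC with a monster model and let $\kappa>\LS(\K)$ be strongly compact. The following are equivalent.
\begin{itemize}
\item $\K$ does not have the tree property for tuples of any length.
\item Non-dividing is symmetric over $\kappa$-saturated models.
\item $\K$ has a simple independence relation over $\kappa$-saturated models.
\end{itemize}
\end{theorem*}

This extends the Kim--Pillay characterization of simple theories to AECs. Under the large cardinal assumption it answers a question of Grossberg and Mazari-Armida, for which some restriction on the bases is unavoidable.

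In ZFC we prove that the tree property, the $2$-tree property and an infinitary version of them coincide. If they fail and every set is an extension base, then non-dividing has symmetry, finite character and amalgamation of Lascar types. We also show that the tameness of all AECs with a supersimple independence relation is a large cardinal axiom.
\end{abstract}

\maketitle

{\let\thefootnote\relax\footnote{{AMS 2020 Subject Classification: Primary 03C48. Secondary: 03C45, 03E55.}}}

\tableofcontents

\section{Introduction}

A first-order theory is \emph{simple} if no formula has the tree property \cite{Sh80}. This is a combinatorial condition, and it owes its importance to the work of Kim \cite{Kim98} and of Kim and Pillay \cite{KiPi97}. They showed that it makes non-dividing a symmetric and transitive relation for which independent types can be amalgamated, and that any theory with such a relation is simple. Simplicity was later shown to be equivalent to a bound on the number of pairwise inconsistent partial types \cite{Cas99}, and to the symmetry of non-dividing alone \cite{Kim01}.

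For abstract elementary classes (AECs), the passage from a combinatorial condition to an independence relation has been studied mainly in the stable case. Above a strongly compact cardinal, the failure of the order property gives a stable independence relation over sufficiently saturated models. See Boney and Grossberg \cite{BoGr17} and Lieberman, Rosick\'y and Vasey \cite{LRV19}, who build on Makkai and Shelah \cite{MaSh90}.

Grossberg and Mazari-Armida \cite{GM21} defined simple independence relations and a tree property for AECs. Starting from a simple independence relation, they bounded the number of pairwise inconsistent types and excluded the $2$-tree property. They asked whether one can go in the opposite direction \cite[Question 8.3]{GM21}: is the failure of the tree property enough to produce a simple independence relation?

We show that it is, if one uses a large cardinal and saturated bases as in the results on stability just mentioned. No stability or categoricity is assumed.

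\medskip

\textbf{Theorem \ref{main}.} Let $\K$ be an AEC with a monster model and let $\kappa>\LS(\K)$ be a regular $\LS(\K)^+$-strongly compact cardinal. The following are equivalent.
\begin{enumerate}
\item $\K$ does not have the tree property.
\item $\K$ does not have the $2$-tree property.
\item Non-dividing is symmetric over $\kappa$-saturated models.
\item Non-dividing has local character over $\kappa$-saturated models.
\item Non-dividing is a simple independence relation over $\kappa$-saturated models, and it has the $(<\kappa)$-strong witness property.
\item For some regular $\mu>\LS(\K)$, there is a simple independence relation over $\mu$-saturated models.
\item For every $\alpha$ there is $\nu$ such that $NT^\alpha(\mu,\lambda)\le\lambda^\nu+2^\mu$ for all infinite $\mu=\mu^\nu\le\lambda$.
\end{enumerate}

\medskip

The statement departs from the wording of the question in two ways. First, our tree property allows tuples of any fixed length. This matches the axioms for a simple independence relation, which concern types of all lengths, and the implication from (6) to (1) shows that nothing weaker would do. Second, the bases are saturated. If all models are required to be bases, then the answer is negative for a trivial reason (Example \ref{literal}).

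The main obstacles occur at small cofinalities, where the large cardinal gives no compactness. A countable set of types can be inconsistent although its finite subsets are consistent. Dividing may therefore be witnessed only by infinite sets, about which the tree property seems to say nothing. Moreover, the union of a countable chain of partial automorphisms need not be a partial automorphism. The next result, which is the technical core of the paper, deals with the first obstacle in ZFC.

\medskip

\textbf{Corollary \ref{tp-equiv}.} Let $\K$ be an AEC with a monster model. The following are equivalent.
\begin{enumerate}
\item $\K$ has the tree property.
\item $\K$ has the $2$-tree property.
\item A single instance of dividing, possibly witnessed only by an infinite set, can be repeated along arbitrarily long chains of models.
\end{enumerate}

\medskip

For first-order theories the equivalence of (1) and (2) is due to Shelah \cite[\S III.7]{Sh90}. Our proof fills in an array one entry at a time. Between two consecutive steps it rebuilds an Ehrenfeucht--Mostowski functor, so that every limit stage is a directed colimit of models.

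From this we obtain Kim's lemma, criteria for symmetry, and type-amalgamation, still in ZFC. If one assumes the existence of non-dividing extensions, most of the theory needs neither large cardinals nor tameness.

\medskip

\textbf{Theorem \ref{zfc}.} Let $\K$ be an AEC with a monster model and without the tree property, in which every set is an extension base. Then over every set non-dividing satisfies extension, symmetry, transitivity, finite character and amalgamation of Lascar types.

\medskip

Finally, Grossberg and Mazari-Armida asked whether a simple or supersimple independence relation implies tameness \cite[Question 8.6]{GM21}. We observe that a version of the non-tame classes of Boney and Unger \cite{BoUn17} has a supersimple independence relation. This gives an exact answer.

\medskip

\textbf{Theorem \ref{tame}.} Every AEC with a monster model and a supersimple independence relation is tame if and only if for every infinite $\sigma$ there is a $\sigma^+$-strongly compact cardinal above $\sigma$.

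\medskip

We do not know whether the large cardinal can be removed from Theorem \ref{main}, nor whether local character can be added to the conclusion of Theorem \ref{zfc}.

Several earlier works treat simplicity outside first-order logic. Pillay \cite{Pil00} and Ben-Yaacov \cite{Ben03} work in positive logic, where types satisfy the compactness theorem. Buechler and Lessmann \cite{BuLe03} work in a homogeneous model, and they include the existence of free extensions in the definition of simplicity. Hyttinen and Kes\"al\"a \cite{HyKe06} assume $\aleph_0$-stability. Kamsma \cite{Kam20,Kam24} proved the canonicity part of the Kim--Pillay theorem in a framework that contains AECs, assuming that a simple independence relation is given. Kamsma and Rosick\'y \cite{KaRo} construct such relations from conditions on pushouts and pullbacks in locally presentable and multipresentable categories. As far as we know, the tree property has not been used before to construct a simple independence relation in a general AEC.

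Section 2 fixes notation and sets up Ehrenfeucht--Mostowski functors. Section 3 defines dividing and proves the properties that hold in every AEC. Section 4 relates the tree property to dividing chains. Section 5 develops the calculus of non-dividing in classes without the tree property. Section 6, the first to use a large cardinal, proves the main theorem. Section 7 is about tameness and Section 8 lists open questions.

\section{Preliminaries}

The background that we need on AECs and Galois-types can be found in \cite{Bal09} and \cite[\S2]{GM21}. The following is in force until the end of Section 6.

\begin{hypothesis}
$\K$ is an AEC with a monster model $\ce$. That is, $\K$ has amalgamation, joint embedding and no maximal models.
\end{hypothesis}

\subsection{Basic concepts}
Unless we say otherwise, sets and tuples are small and lie in $\ce$, and a \emph{model} is a small $M\lea\ce$. Tuples can be infinite, and we identify a set with an enumeration of it. Every $\K$-embedding between models extends to an automorphism of $\ce$. Every extension in $\K$ of a model $M$ can be embedded into $\ce$ over $M$.

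We write $a\equiv_C a'$ if an automorphism of $\ce$ fixes $C$ pointwise and sends $a$ to $a'$. If $p(x,y)=\gtp(ab/\emptyset)$ and $b'\equiv b$, then $p(x,b')$ is the type over $b'$ of the tuples $a'$ such that $a'b'\models p$. A set of types is \emph{consistent} if one tuple realizes all of them.

Let $\mu>\LS(\K)$ be regular. A model is \emph{$\mu$-saturated} if it realizes every type of length less than $\mu$ over each of its subsets of size less than $\mu$. If $\nu^{<\mu}=\nu$, then every subset of size at most $\nu$ of $\ce$, or of a $\mu$-saturated model, lies in a $\mu$-saturated submodel of size at most $\nu$. The union of a chain of $\mu$-saturated models of cofinality at least $\mu$ is $\mu$-saturated.

\subsection{The tree property and simple independence relations}
The next definition is \cite[3.5]{GM21}, except that the tuples can have any fixed length.

\begin{defin}
Let $2\le k<\omega$. A \emph{$k$-tree} of height $\rho$ and width $\lambda$ is a family of types $\{\gtp(a_\eta/b_\eta):\eta\in{}^{<\rho}\lambda\}$ such that:
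\begin{enumerate}
\item The types along each branch form a consistent set.
\item The types at any $k$ distinct immediate successors of a node form an inconsistent set.
\end{enumerate}
$\K$ has the \emph{$k$-tree property} if there is $\chi$ such that, for all infinite cardinals $\rho$ and $\lambda$, there is such a tree whose tuples have length at most $\chi$. $\K$ has the \emph{tree property} if it has the $k$-tree property for some $k$.
\end{defin}

We also use a version of the counting function of \cite{Cas99} and \cite[3.3]{GM21}.

\begin{defin}
$NT^\alpha(\mu,\lambda)$ is the supremum of the sizes of the families of pairwise inconsistent types of length $\alpha$ whose domains have size at most $\mu$ and lie in a common set of size at most $\lambda$.
\end{defin}

\begin{defin}[{\cite[2.9, 5.1]{GM21}}]\label{simple}
Let $\mathcal M$ be an invariant class of models. A relation $A\dnf_M B$, defined for sets $A,B$ and $M\in\mathcal M$, is a \emph{simple independence relation over $\mathcal M$} if the following hold for $M,N\in\mathcal M$.
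\begin{enumerate}
\item It is invariant under automorphisms, symmetric in $A$ and $B$, and preserved when $A$ and $B$ are shrunk or when $M$ is added to them.
\item (Base monotonicity) If $A\dnf_M B$ and $M\lea N\subseteq B$, then $A\dnf_N B$.
\item (Transitivity) If $M\lea N$, $A\dnf_M N$ and $A\dnf_N B$, then $A\dnf_M B$.
\item (Existence) For all $a$ and $B$ there is $a'\equiv_M a$ with $a'\dnf_M B$.
\item (Type-amalgamation) Suppose that $M\subseteq A,B\subseteq D$, $A\dnf_M B$, $a_1\equiv_M a_2$, $a_1\dnf_M A$ and $a_2\dnf_M B$. Then there is $a$ with $a\equiv_A a_1$, $a\equiv_B a_2$ and $a\dnf_M D$.
\item (Uniform local character) There are $\lambda$ and $\theta$ such that, for every $M\in\mathcal M$ and every $a$ of any length $\alpha$, there is $M_0\lea M$ in $\mathcal M$ with $\|M_0\|\le\lambda+|\alpha|^{<\theta}$ and $a\dnf_{M_0}M$.
\end{enumerate}
\emph{Local character} is the weakening of (6) in which the bound on $\|M_0\|$ is an arbitrary function of $\alpha$. The relation has the \emph{$(<\kappa)$-strong witness property} if $A\dnf_M B$ holds whenever it holds for all subsets of $A$ and $B$ of size less than $\kappa$. For $\kappa=\aleph_0$ we call this \emph{finite character}.
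\end{defin}

In \cite{GM21}, $\mathcal M$ is the class of all models.

\subsection{Blueprints}
We need to take limits of indiscernible sequences together with the models around them. For this reason we work with the following form of Ehrenfeucht--Mostowski functors.

\begin{defin}
A \emph{blueprint} is a functor $\Phi$ from linear orders with order embeddings to $\K$ with $\K$-embeddings that preserves directed colimits. A \emph{map} of blueprints is a natural transformation.
\end{defin}

A blueprint amounts to a functor on the finite ordinals, so we can regard it as a set. Directed systems of blueprints have colimits, computed pointwise. For $J\subseteq I$ we view $\Phi(J)$ as a submodel of $\Phi(I)$. In particular $\Phi(0)\lea\Phi(I)$. If $b$ is a tuple in $\Phi(1)$ and $i\in I$, then $b_i$ denotes its copy in $\Phi(\{i\})$. By closing off in $\omega$ steps, we can always find a sub-blueprint $\Theta$ of $\Phi$ with $b\in\Theta(1)$ and $\|\Theta(n)\|\le|b|+\LS(\K)$ for all $n<\omega$.

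We call $\Phi$ \emph{placed} if $\Phi(1)\lea\ce$. It is a \emph{blueprint for $B$ over $C$} if moreover $B\subseteq\Phi(1)$ and $C\subseteq\Phi(0)$. An \emph{extension} of a placed blueprint $\Phi$ is a placed blueprint $\Psi$ together with a map $\Phi\to\Psi$ that is the identity on $\Phi(1)$. Up to isomorphism, every map out of a placed blueprint is an extension.

We obtain blueprints by applying Morley's method to a model of set theory. Fix $\chi\ge\LS(\K)$, and assume that the vocabulary of $\K$ belongs to $H(\chi^+)$. Let $X$ be any set and let $\lambda$ be a cardinal. Choose a large regular $\nu$. Let $\mathfrak A$ be the expansion of $(H(\nu),\in)$ by predicates for $\K$ and $\lea$, constants for $X$, $\lambda$, $H(\chi^+)$ and each element of $H(\chi^+)$, and Skolem functions.

Suppose that $\lambda$ is large enough in terms of $\chi$ alone. Then some model of the theory of $\mathfrak A$ contains an indiscernible sequence each of whose finite subsequences has the first-order type of an increasing tuple from $\lambda$ (see \cite[\S7.2]{TZ12}). Taking Skolem hulls, we get for each linear order $I$ a structure $\fB(I)\equiv\mathfrak A$ generated by indiscernibles $(\hat\imath)_{i\in I}$. Order embeddings induce elementary embeddings. We say that $\fB$ is obtained by \emph{stretching $X$ along $\lambda$}.

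We can also stretch along two cardinals $\lambda$ and $\lambda'$, if $\lambda'$ is large enough in terms of $\lambda$. First name all ordinals below $\lambda$ and extract indiscernibles from $\lambda'\setminus\{0\}$. Then name only the first $\omega$ of these indiscernibles and extract from $\lambda$. This gives structures $\fB(I,Q)$, functorial in both orders, that realize only finitary types realized in $\mathfrak A$.

Objects in the sense of $\fB(I)$ or $\fB(I,Q)$ are called \emph{internal}. We identify an internal structure with the actual structure formed by its members.

\begin{lemma}\label{transfer}
In either version of stretching, the following hold.
\begin{enumerate}
\item $H(\chi^+)$ has no new elements. An internal set of internal size at most $\chi$ gains no elements when the index orders grow.
\item Internal members of $\K$, internal $\K$-embeddings, and internal blueprints and maps are actual ones. The embeddings induced by order embeddings restrict to $\K$-embeddings on internal members of $\K$.
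\item Suppose that an internal member of $\K$ and an internal tuple in it of length less than $\chi^+$ are given by terms in finitely many indiscernibles. Evaluate these terms in $\mathfrak A$ on ordinals with the same first-order type. Then the two tuples have the same Galois-type.
\end{enumerate}
\end{lemma}
\begin{proof}
The type of an unnamed element of $H(\chi^+)$ is omitted in $\mathfrak A$, and hence in the stretched structures. This gives (1). In particular $\omega$ is standard.

An internal member of $\K$ of internal size at most $\chi$ is internally isomorphic to a named structure, which is in $\K$ by elementarity. The same applies to $\K$-embeddings between such small structures. Any internal member of $\K$ is the directed union of its small internal $\lea$-submodels. So (2) follows from (1) and the AEC axioms on directed unions.

For (3), Skolem terms give a small submodel that contains the tuple, and an isomorphic copy in $H(\chi^+)$ of this submodel with the tuple. The copy is named, so both evaluations give the same copy.
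\end{proof}

\begin{lemma}[Extraction]\label{extract}
Let $\mathcal F$ be a set of blueprints and let $\gamma$ be an ordinal. The following holds for all large enough $\lambda$. Suppose that $\Phi(\lambda)$ is embedded in $\ce$ for each $\Phi\in\mathcal F$, that $a$ has length at most $\gamma$, and that $(c^i)_{i<\lambda}$ are tuples of a common length at most $\gamma$. Then there are a blueprint $\Psi$, maps $\Phi\to\Psi$ for $\Phi\in\mathcal F$, and tuples $a'\in\Psi(0)$ and $c'\in\Psi(1)$ with this property: for each $n<\omega$ there is $u\in[\lambda]^n$ such that
\[ \big(a',(c'_i)_{i<n},(\Phi(n))_{\Phi\in\mathcal F}\big)\text{ in }\Psi(n)\quad\text{and}\quad\big(a,(c^i)_{i\in u},(\Phi(u))_{\Phi\in\mathcal F}\big)\text{ in }\ce \]
have the same Galois-type.
\end{lemma}
\begin{proof}
Choose $\chi$ with $\mathcal F,\gamma\in H(\chi^+)$. Take a model $N$ that contains everything, stretch $N$ and all the data along $\lambda$, and let $\Psi(I)=N^{\fB(I)}$. For finite $u\subseteq I$, use the internal embedding of $\Phi(|u|)$ into $N$ indexed by $\{\hat\imath:i\in u\}$. These embeddings form a map $\Phi\to\Psi$. Now apply Lemma \ref{transfer}.
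\end{proof}

\begin{cor}\label{enlarge}
Let $\Phi$ be a placed blueprint and let $A$ be a set.
\begin{enumerate}
\item $\Phi$ has an extension $\Psi$ with $A\subseteq\Psi(1)$.
\item $\Phi$ has an extension $\Psi$ such that $\Psi(0)$ contains some $A'\equiv_{\Phi(0)}A$.
\end{enumerate}
\end{cor}
\begin{proof}
Embed $\Phi(\lambda)$ in $\ce$ over $\Phi(0)$. For (2), extract with $a=A$. For (1), let $g_i$ be an automorphism that extends $\Phi(1)\to\Phi(\{i\})$, and extract with $c^i=g_i(A)$. Then $c'\Phi(1)$ has the type of $A\Phi(1)$, and we place $\Psi$ accordingly.
\end{proof}

\section{Dividing}

In this section we define dividing and collect what can be proved about it without assumptions on $\K$. In an elementary class the definition is the usual one. Related notions appear in \cite{HyKe06} and \cite{Kam20}.

\begin{defin}
A \emph{pointed blueprint} is a blueprint $\Theta$ with a distinguished tuple $t\in\Theta(1)$.
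\begin{enumerate}
\item A type $p(x,y)$ is \emph{consistent along $\Theta$} if for every ordinal $\theta$, after embedding $\Theta(\theta)$ in $\ce$, there is $a$ such that $at_\alpha\models p$ for all $\alpha<\theta$.
\item Let $b$ enumerate $B\cup C$. We write $a\nd_C B$, and say that $\gtp(a/BC)$ \emph{does not divide over $C$}, if $\gtp(ab/\emptyset)$ is consistent along $(\Phi,b)$ for every blueprint $\Phi$ for $B$ over $C$.
\item A tuple $b$ is \emph{$\Theta$-generic over $D$} if there are a blueprint $\Psi$ for $b$ over $D$ and a map $\Theta\to\Psi$ that sends $t$ to $b$.
\end{enumerate}
\end{defin}

\begin{lemma}\label{basic}\
\begin{enumerate}
\item $a\nd_C B$ if and only if every blueprint for $B$ over $C$ has an extension $\Psi$ such that $\Psi(0)$ contains some $a'\equiv_{BC}a$.
\item $A\nd_C B$ is invariant under automorphisms. It is preserved when $A$ and $B$ are shrunk, when $C$ is added to them, and when part of $B$ is added to $C$.
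\item (Left transitivity) If $A\nd_C B$ and $A'\nd_{CA}B$, then $AA'\nd_C B$.
\item If $b$ is $\Theta$-generic over $C$ and $D\nd_C b$, then $b$ is $\Theta$-generic over $CD$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), the forward direction follows from Lemma \ref{extract}. For the backward direction, $a'$ realizes the required types in $\Psi(\theta)$. Item (2) follows from (1) and Corollary \ref{enlarge}(1).

For (3), take $\Psi$ as in (1) for $A$. After applying an automorphism that fixes $BC$, it is a blueprint for $B$ over $CA$, and we apply (1) again for $A'$. For (4), apply (1) to the blueprint that witnesses genericity, and move the copy of $D$ back to $D$ over $Cb$.
\end{proof}

Left transitivity can be iterated transfinitely if the iteration takes place along a continuous chain of models.

\begin{lemma}\label{cont}
Let $(N_i)_{i\le\delta}$ be an increasing continuous chain of models with $BC\subseteq N_0$. Suppose that $a_i\in N_{i+1}$ and $a_i\nd_{Ca_{<i}}N_i$ for all $i<\delta$. Then $a_{<\delta}\nd_C B$.
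\end{lemma}
\begin{proof}
Given a blueprint for $B$ over $C$, extend it to $\Psi_0$ with $N_0\subseteq\Psi_0(1)$. We build a continuous chain of extensions $\Psi_i$ and an increasing continuous chain of $\K$-embeddings $f_i:N_i\to\Psi_i(1)$. We require that $f_0$ is the identity and that $f_i(a_{<i})\subseteq\Psi_i(0)$. At limits we take colimits.

Given $f_i$, extend it to an automorphism $g$. Then $\Psi_i$ is a blueprint for $g[N_i]$ over $g[Ca_{<i}]$. By Lemma \ref{basic}(1), there are an extension $\Psi'$ of $\Psi_i$ and an automorphism $g'$ fixing $g[N_i]$ with $g'g(a_i)\in\Psi'(0)$. Let $f_{i+1}=g'g\rest N_{i+1}$, and extend $\Psi'$ to $\Psi_{i+1}$ so that $\Psi_{i+1}(1)$ contains its range.

At the end $f_\delta(a_{<\delta})\equiv_{BC}a_{<\delta}$ lies in $\Psi_\delta(0)$.
\end{proof}

\begin{defin}
Write $b\sim_C b'$ if there are a pointed blueprint $(\Phi,t)$ and an embedding of $\Phi(2)$ in $\ce$ under which $C\subseteq\Phi(0)$, $t_0=b$ and $t_1=b'$. The transitive closure of $\sim_C$ is denoted by $\Leq_C$. Its classes are the \emph{Lascar types} over $C$.
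\end{defin}

The relation $\sim_C$ is reflexive because of constant blueprints. It is symmetric because we can reverse the index orders.

\begin{lemma}\label{lascar} Fix $C$ and an ordinal $\gamma$.
\begin{enumerate}
\item In every long enough sequence $(c^i)$ of tuples of length $\gamma$ there are $i<j$ with $c^i\sim_C c^j$.
\item There is a set $D\supseteq C$ such that, for all $D'\equiv_C D$ and all $c,c'$ of length $\gamma$, $c\equiv_{D'}c'$ implies $c\Leq_C c'$.
\item If $a\Leq_C a'$, then for every $b$ there is $b'$ with $ab\Leq_C a'b'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item (1) is Lemma \ref{extract} with $a=C$ and $n=2$. It follows that some set $D\supseteq C$ contains a member of each Lascar type of length $\gamma$ over $C$. The same is then true of $D'$. An automorphism that fixes $D'$ permutes these Lascar types and fixes a member of each. This gives (2).

For (3) we may assume that $a\sim_C a'$, witnessed by $\Phi$. Take $D$ as in (2) for the length of $ab$, and apply Corollary \ref{enlarge}(2) to $\Phi$ and $D$. Embedding $\Psi(2)$ in $\ce$ over $\Phi(2)$, we get $D'\equiv_C D$ with $a\equiv_{D'}a'$. Choose $b'$ with $ab\equiv_{D'}a'b'$.
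\end{proof}

\section{The tree property and dividing chains}

In this section we show that the failure of the $2$-tree property bounds the length of dividing chains, even when the inconsistency involved is infinitary.

\begin{defin}
Let $\Theta$ be a pointed blueprint and let $p(x,y)$ be a type. A \emph{$(\Theta,p)$-chain} of length $\rho$ consists of a tuple $a$, an increasing chain of models $(M_i)_{i\le\rho}$, and tuples $b_i\in M_{i+1}$ for $i<\rho$, such that $ab_i\models p$ and $b_i$ is $\Theta$-generic over $M_i$.
\end{defin}

We can pass to subsequences of a chain. We can also make it continuous, by shrinking the models at limit indices. The next two lemmas translate between trees and chains.

\begin{lemma}\label{branch}
Suppose that $\K$ has the tree property, witnessed by tuples of length at most $\chi$. Let $\mu>\LS(\K)$ be regular and let $\rho$ be an infinite cardinal. Then there are an increasing chain $(M_i)_{i<\rho}$ of $\mu$-saturated models and tuples $a$ and $b_i\in M_{i+1}$ of length at most $\chi$ with the following property: for each $i$, $\gtp(ab_i/\emptyset)$ is not consistent along some blueprint for $b_i$ over $M_i$.
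\end{lemma}
\begin{proof}
Let $\nu=\nu^{<\mu}\ge\rho+\chi$. Take a $k$-tree of height $\rho$ and regular width $\lambda>2^\nu$, with $\lambda$ large enough for Lemma \ref{extract} with $\gamma=\nu$. We choose a branch $\eta$ and models $M_i$ of size at most $\nu$ by induction.

Let $M_i$ be $\mu$-saturated and contain all the earlier $M_j$ and $b_j$. There are $\lambda$ immediate successors $\zeta$ of $\eta\rest i$ that share the types $p_i=\gtp(a_\zeta b_\zeta/\emptyset)$ and $\gtp(b_\zeta/M_i)$. Let $\eta\rest(i+1)$ be one of them and let $b_i$ be its parameter. Extraction from these $b_\zeta$ over $M_i$ gives a blueprint $\Psi$ for $b_i$ over $M_i$. The $k$ copies of $b_i$ in $\Psi(k)$ have the type of $k$ of the $b_\zeta$, so $p_i$ is not consistent along $\Psi$. Finally, let $a$ realize the types along $\eta$.
\end{proof}

\begin{lemma}\label{build-tree}
Let $\rho$ and $\lambda$ be infinite cardinals. Let $(P_\nu)_{\nu\le\rho}$ be an increasing continuous chain of models, let $d_\nu\in P_{\nu+1}$, and let $a$ be a tuple. Suppose that for each $\nu<\rho$ there are automorphisms $(h_{\nu,\beta})_{\beta<\lambda}$ that fix $P_\nu$ and send $\gtp(a/d_\nu)$ to pairwise inconsistent types. Then there is a $2$-tree of height $\rho$ and width $\lambda$ whose types are conjugates of $\gtp(a/\emptyset)$ or of the $\gtp(a/d_\nu)$.
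\end{lemma}
\begin{proof}
For $\nu\le\rho$ and $\eta\in{}^\nu\lambda$ we define $\K$-embeddings $f_\eta:P_\nu\to\ce$ that increase along branches. Start with the identity and take unions at limits. Given $f_\eta$, extend it to an automorphism $g_\eta$, and let $f_{\eta^\frown\beta}=g_\eta h_{\nu,\beta}\rest P_{\nu+1}$.

Label $\eta^\frown\beta$ with $g_\eta h_{\nu,\beta}(\gtp(a/d_\nu))$, and label the other nodes with $\gtp(a/\emptyset)$. The labels of siblings are inconsistent. For $\eta\in{}^\rho\lambda$, the tuple $g_\eta(a)$ realizes all the labels along $\eta$.
\end{proof}

\begin{theorem}\label{chain}
Assume that $\K$ does not have the $2$-tree property. If there are $(\Theta,p)$-chains of every length, then $p$ is consistent along $\Theta$.
\end{theorem}
\begin{proof}
Let $t$ be the distinguished tuple of $\Theta$. Choose $\chi\ge\LS(\K)$ such that $(\Theta,t)$ and the length of $x$ are in $H(\chi^+)$. We first construct an array whose rows are copies of the sequence given by $\Theta$, and whose first column is consistent with $p$. We then add the other entries to the consistent set one at a time.

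\medskip

\underline{Step 1: Putting whole rows into the chain.} Let $\lambda_0$ and $\lambda_1$ be large enough for stretching along two cardinals. We find a tuple $a$, an increasing chain $(M_i)_{i<\lambda_0}$, blueprints $\Psi_i$ with maps $\Theta\to\Psi_i$, and embeddings of $\Psi_i(\lambda_1)$ into $M_{i+1}$, such that
\[ M_i\subseteq\Psi_i(0)\quad\text{and}\quad ab_{i,0}\models p. \]
Here $b_{i,c}$ is the copy of $t$ in $\Psi_i(\{c\})$.

Take a continuous $(\Theta,p)$-chain $a^*,(M^*_i),(b^*_i)$ of length $\lambda_0$. We build the $M_i$ together with increasing $\K$-embeddings $f_i:M^*_i\to M_i$. Start with the identity on $M_0=M^*_0$ and take unions at limits.

Given $f_i$, extend it to an automorphism $g$. Then $g(b^*_i)$ is $\Theta$-generic over $f_i[M^*_i]$. By Corollary \ref{enlarge}(2), after composing $g$ with an automorphism that fixes $f_i[M^*_i]$, the tuple $g(b^*_i)$ is $\Theta$-generic over $M_i$. Let $\Psi_i$ witness this, and embed $\Psi_i(\lambda_1)$ in $\ce$ over $\Psi_i(\{0\})=\Psi_i(1)$. Let $f_{i+1}=g\rest M^*_{i+1}$, and let $M_{i+1}$ contain its range and $\Psi_i(\lambda_1)$. At the end, let $a$ be the image of $a^*$ under an automorphism that extends $\bigcup_if_i$.

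\medskip

\underline{Step 2: An indiscernible array.} Let $N$ be a model that contains $a$ and all the $M_i$. By induction on the size of a finite $s\subseteq\lambda_0\times\lambda_1$, choose $H(s)\lea N$ of size at most $\chi$ such that:
\begin{itemize}
\item $H(s)$ contains $b_{i,c}$ for $(i,c)\in s$, and contains $H(s')$ for $s'\subseteq s$.
\item $H(s)\lea M_j$ whenever $s\subseteq j\times\lambda_1$.
\end{itemize}
Stretch all of this along $\lambda_0$ and $\lambda_1$. For linear orders $I$ and $Q$ we get $N(I,Q)\in\K$, a tuple $a$ in it, and tuples $b_{i,c}$ for $(i,c)\in I\times(1+Q)$. The least element $0$ of $1+Q$ stands for the ordinal $0$. We also get submodels $H(s)$ for finite $s\subseteq I\times(1+Q)$, and we define $H(S)$ for infinite $S$ by directed unions. By Lemma \ref{transfer}:

\begin{enumerate}
\item[(A)] $ab_{i,0}\models p$ for all $i$. Order embeddings $I\to I'$ and $Q\to Q'$ induce a $\K$-embedding $N(I,Q)\to N(I',Q')$. It preserves $a$, acts on the $b_{i,c}$ through their indices, and maps each $H(S)$ onto $H(S')$, where $S'$ is the image of $S$.
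\item[(B)] For each $i\in I$ there are a map $\Theta\to\Psi$ and an embedding of $\Psi(1+Q)$ in $N(I,Q)$ under which $t_c=b_{i,c}$ for all $c$ and $H(I_{<i}\times(1+Q))\subseteq\Psi(0)$.
\end{enumerate}

\medskip

\underline{Step 3: The order in which entries are added.} Fix an infinite ordinal $\theta$. We must show that $\{p(x,t_\alpha):\alpha<\theta\}$ is consistent.

For a linear order $I$, let $Q_I=[1,\theta)\times I$ with the lexicographic order. For $i\in I$ and $\alpha<\theta$ define a \emph{cell} $\langle i,\alpha\rangle\in I\times(1+Q_I)$ by
\[ \langle i,0\rangle=(i,0),\qquad \langle i,\alpha\rangle=(i,(\alpha,i))\quad\text{for }\alpha\ge1. \]
We will treat the cells with $\alpha\geq 1$ by increasing $\alpha$, and for fixed $\alpha$ by increasing $i$. So each new cell will lie in a column to the right of all the columns used before.

For $1\le\alpha<\theta$ and an ordinal $\xi$, define a blueprint by
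\[ H_{\alpha,\xi}(I)=H\big(\{\langle i,\beta\rangle:i\in\xi+I,\ \beta<\alpha\}\cup\{\langle i,\alpha\rangle:i<\xi\}\big), \]
computed in $N(\xi+I,Q_{\xi+I})$. Write $H_\alpha=H_{\alpha,0}$, which also makes sense for $\alpha=\theta$. The following are immediate from the definition.
\begin{itemize}
\item The $H_\alpha$ form an increasing continuous chain.
\item $H_{\alpha,\zeta}([\zeta,\xi)+I)\lea H_{\alpha,\xi}(I)$ for $\zeta<\xi$. If $\xi$ is a limit, the right side is the union of the left sides.
\item $H_{\alpha,\xi}(0)=H_{\alpha+1}(\xi)$.
\end{itemize}
A \emph{solution} of $H_{\alpha,\xi}$ is a blueprint $\Phi$ with a map $H_{\alpha,\xi}\to\Phi$ and a tuple $a\in\Phi(0)$ such that $ab_s\models p$ in $\Phi(I)$ for every $I$ and every cell $s$ in the definition of $H_{\alpha,\xi}(I)$.

\medskip

\underline{Step 4: Adding one cell.} We claim the following.
\begin{quote}
Let $\Phi$ be a solution of $H_{\alpha,\xi}$. Then there are a solution $\Phi'$ of $H_{\alpha,\xi+1}$ and embeddings $\Phi(1+I)\to\Phi'(I)$, natural in $I$, that preserve $a$ and extend the inclusions $H_{\alpha,\xi}(1+I)\lea H_{\alpha,\xi+1}(I)$.
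\end{quote}

Let $J$ be a cardinal that is large enough for Lemma \ref{extract} applied to the two blueprints $I\mapsto\Phi(1+I)$ and $H_{\alpha,\xi+1}$. Embed $H_{\alpha,\xi+1}(J)$ in $\ce$. Let $d$ enumerate its submodel $H_{\alpha,\xi}(1+J)$, let $b^*=b_{\langle\xi,\alpha\rangle}$, and let $q(x,z)$ be the type of $ad$ in $\Phi(1+J)$. It is enough to show that
\begin{equation}\label{one-cell}
\{q(x,d),\ p(x,b^*)\}\text{ is consistent.}
\end{equation}
Indeed, we can then embed $\Phi(1+J)$ in $\ce$ over $d$ so that $ab^*\models p$. Lemma \ref{extract} gives a blueprint $\Phi'$ that receives maps from both of our blueprints. The two maps agree on each $H_{\alpha,\xi}(1+n)$, and $ab^*\models p$ holds in $\Phi'(0)$, because these facts are part of the Galois-types that the lemma preserves.

Suppose that \eqref{one-cell} fails, and let $\rho$ and $\lambda$ be infinite cardinals. Let $I^*$ be the well-order that consists of $\xi$ followed by $\rho$ consecutive copies $(B_\nu)_{\nu<\rho}$ of $1+J$, and let $i_\nu=\min B_\nu$. Then $1+Q_{I^*}$ is a well-order, which we identify with an ordinal $\tau$. Choose an end extension $Q$ of $Q_{I^*}$ such that $1+Q$ is the ordinal product $\tau\cdot\lambda$. Embed $N(I^*,Q)$ in $\ce$.

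Let $d_\nu$ be the copy of $d$ on the rows $\xi\cup B_\nu$. Evaluate $\Phi$ at $\bigcup_\nu B_\nu$ and embed the result in $\ce$ over $H_{\alpha,\xi}(\bigcup_\nu B_\nu)$. This gives a tuple $a'$ with $a'd_\nu\models q$ for all $\nu<\rho$. Let $P_\nu$ be $H(S_\nu)$, where $S_\nu$ consists of all the positions in the rows $\xi\cup\bigcup_{\nu'<\nu}B_{\nu'}$. The chain $(P_\nu)_{\nu\le\rho}$ is increasing and continuous, and $d_\nu\in P_{\nu+1}$.

Fix $\nu$ and write $i=i_\nu$. The column of $b^*$ is to the right of all the columns used in $d$, and all the columns used in $d_\nu$ are below $\tau$. So (A) gives $d_\nu b_{i,c}\equiv db^*$ for every column $c\ge\tau$. Hence
\begin{equation}\label{incons}
\{q(x,d_\nu),\ p(x,b_{i,c})\}\text{ is inconsistent whenever }\tau\le c<\tau\cdot\lambda.
\end{equation}
For $\beta<\lambda$, the map $c\mapsto\tau\cdot\beta+c$ is an order embedding of $\tau\cdot\lambda$ into itself. By (B) there is an automorphism $h_\beta$ that fixes $P_\nu$ and sends each $b_{i,c}$ to $b_{i,\tau\cdot\beta+c}$.

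Let $\beta<\beta'<\lambda$ and write $\beta'=\beta+\gamma$ with $\gamma\ge1$. Since $q(x,d_\nu)$ implies $p(x,b_{i,0})$, the type $h_{\beta'}(q(x,d_\nu))$ implies
\[ p(x,b_{i,\tau\cdot\beta'})=h_\beta(p(x,b_{i,\tau\cdot\gamma})). \]
By \eqref{incons}, this is inconsistent with $h_\beta(q(x,d_\nu))$. So Lemma \ref{build-tree} gives a $2$-tree of height $\rho$ and width $\lambda$. The lengths of its tuples are bounded by those of $a$ and $d$, which do not depend on $\rho$ or $\lambda$. This contradicts our assumption on $\K$ and proves the claim.

\medskip

\underline{Step 5: Adding one cell to every row.} Let $\Phi$ be a solution of $H_\alpha$, where $1\le\alpha<\theta$. We find a solution of $H_{\alpha+1}$, and a map to it from $\Phi$ that preserves $a$ and extends $H_\alpha\to H_{\alpha+1}$.

Let $\lambda$ be large enough for Lemma \ref{extract} applied to $\Phi$ and $H_{\alpha+1}$. We build solutions $\Phi^\xi$ of $H_{\alpha,\xi}$ for $\xi\le\lambda$, starting with $\Phi^0=\Phi$. At the same time we build a commuting system of embeddings
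\[ \Phi^\zeta([\zeta,\xi)+I)\to\Phi^\xi(I)\qquad(\zeta<\xi) \]
that are natural in $I$, preserve $a$, and extend the inclusions of Step 3. The successor case is Step 4. At a limit $\xi$, let $\Phi^\xi(I)$ be the colimit of the $\Phi^\zeta([\zeta,\xi)+I)$ for $\zeta<\xi$.

Now $\Phi^\lambda(0)$ contains copies of $\Phi(\lambda)$ and of $H_{\alpha,\lambda}(0)=H_{\alpha+1}(\lambda)$. They agree on $H_\alpha(\lambda)$, and $ab_s\models p$ for every cell $s$ of $H_{\alpha+1}(\lambda)$. Lemma \ref{extract} gives the required solution.

\medskip

\underline{Step 6: Conclusion.} By (A), $I\mapsto N(I,\emptyset)$ is a solution of $H_1$. Using Step 5 at successors and colimits at limits, we reach a solution $\Phi$ of $H_\theta$. In $\Phi(1)$ we have $ab_{\langle0,\alpha\rangle}\models p$ for all $\alpha<\theta$. By (B), the sequence $(b_{\langle0,\alpha\rangle})_{\alpha<\theta}$ has the same Galois-type in $H_\theta(1)$, and hence in $\Phi(1)$, as $(t_\alpha)_{\alpha<\theta}$ has in $\Theta(\theta)$. Therefore $\{p(x,t_\alpha):\alpha<\theta\}$ is consistent.
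\end{proof}

\begin{cor}\label{tp-equiv}
The following are equivalent.
\begin{enumerate}
\item $\K$ has the tree property.
\item $\K$ has the $2$-tree property.
\item There are $\Theta$ and $p$ such that $p$ is not consistent along $\Theta$ and there are $(\Theta,p)$-chains of every length.
\end{enumerate}
\end{cor}
\begin{proof}
Clearly (2) implies (1), and (3) implies (2) by Theorem \ref{chain}. Assume (1), and apply Lemma \ref{branch} for arbitrarily large regular $\rho$. Replace each blueprint that it gives by a pointed sub-blueprint of size at most $\chi+\LS(\K)$. Up to isomorphism, the resulting pairs $(\Theta,p)$ range over a set that does not depend on $\rho$. So one pair occurs along arbitrarily long chains.
\end{proof}

\section{Independence in classes without the tree property}

In this section we derive the properties of non-dividing from Theorem \ref{chain}. No large cardinals are used.

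\begin{hypothesis}\label{ntp}
In this section, $\K$ does not have the tree property.
\end{hypothesis}

\subsection{Kim's lemma and extension}
A \emph{Morley chain} for $b$ over $C$ of length $\rho$ is an increasing chain of models $(N_i)_{i\le\rho}$ that contain $C$, with tuples $b^i\in N_{i+1}$ for $i<\rho$ such that $b^i\equiv_C b$ and $N_i\nd_C b^i$. The following plays the role of Kim's lemma \cite{Kim98}.

\begin{lemma}\label{kim}
For all $b$, $C$ and $\gamma$ there is $\rho$ with the following property. If $(N_i),(b^i)$ is a Morley chain for $b$ over $C$ of length $\rho$ and $a$ has length $\gamma$, then $a\nd_C b^i$ for some $i<\rho$.
\end{lemma}
\begin{proof}
We may assume that $b$ contains $C$. Consider the types $p=\gtp(a'b/\emptyset)$ such that $a'$ has length $\gamma$ and $a'\nd_C b$ fails. For each of them, fix a blueprint $\Theta_p$ for $b$ over $C$ along which $p$ is not consistent. By Theorem \ref{chain} there is a regular $\rho$, greater than the number of these types, such that no $(\Theta_p,p)$-chain has length $\rho$.

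By Lemma \ref{basic}(4), each $b^i$ is $\Theta_p$-generic over $N_i$ for every $p$. If the conclusion failed, then $\rho$ of the pairs $ab^i$ would realize the same $p$. They would give a $(\Theta_p,p)$-chain of length $\rho$.
\end{proof}

We borrow the term \emph{extension base} from first-order model theory, see \cite{ChKa12}.

\begin{defin}\
\begin{enumerate}
\item $C$ is an \emph{extension base} if for all $A$ and $B$ there is $A'\equiv_C A$ with $A'\nd_C B$.
\item A blueprint $\Phi$ for $b$ over $C$ is a \emph{test} for $b$ over $C$ if $\Psi(0)\nd_C b$ for every extension $\Psi$ of $\Phi$.
\end{enumerate}
\end{defin}

\begin{lemma}\label{test}
$C$ is an extension base if and only if every tuple has a test over $C$. In this case $\nd$ satisfies \emph{extension} over $C$: if $a\nd_C B$ and $B\subseteq B'$, then there is $a'\equiv_{BC}a$ with $a'\nd_C B'$.
\end{lemma}
\begin{proof}
Suppose that tests exist. Then $C$ is an extension base by Corollary \ref{enlarge}(2). For extension, apply Lemma \ref{basic}(1) to a test for $B'$, which is also a blueprint for $B$ over $C$.

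Suppose that $C$ is an extension base, and let $b$ be a tuple that contains $C$. Choose $\chi\ge|b|+\LS(\K)$. Let $\mathcal T$ be the set of pointed blueprints $\Theta\in H(\chi^+)$ such that $b$ is $\Theta$-generic over $C$. There are Morley chains for $b$ over $C$ of every length: given $N_i$, take $N'\equiv_C N_i$ with $N'\nd_C b$, and move $N'$ back to $N_i$ over $C$.

Take such a chain, of a length $\lambda$ that is large enough for stretching. Each $b^i$ is $\Theta$-generic over $N_i$ for every $\Theta\in\mathcal T$. Choose blueprints that witness this, and a model $N$ that contains the chain and the values at $1$ of the witnesses. Stretch all of this along $\lambda$, and let $\Phi(I)=N^{\fB(I)}$. By Lemma \ref{transfer} we can place $\Phi$ as a blueprint for $b$ over $C$, in such a way that the copy $b_i$ is the internal tuple $b^{\hat\imath}$. Moreover, for every ordinal $\rho$ the internal models $N_{\hat\imath}$ form an increasing chain in $\Phi(\rho)$. The tuple $b_i$ lies in $N_{\hat\jmath}$ for $i<j$, and is $\Theta$-generic over $N_{\hat\imath}$ for every $\Theta\in\mathcal T$.

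Let $\Psi$ extend $\Phi$, let $a$ enumerate $\Psi(0)$, and let $p=\gtp(ab/\emptyset)$. For each $\Theta\in\mathcal T$, the models $\Psi(\rho)$ contain arbitrarily long $(\Theta,p)$-chains. So $p$ is consistent along $\Theta$ by Theorem \ref{chain}. Every blueprint for $b$ over $C$ has a pointed sub-blueprint isomorphic to a member of $\mathcal T$. Hence $a\nd_C b$.
\end{proof}

By invariance, extension can also be used in the following form: if $a\nd_C B$ and $B\subseteq B'$, then $a\nd_C B''$ for some $B''\equiv_{BC}B'$.

\subsection{Type-amalgamation}
In this subsection $C$ is an extension base over which $\nd$ is symmetric. Once the first lemma is available, the argument follows the first-order proof of the independence theorem of \cite{KiPi97}, in the form given in \cite[\S7.3]{TZ12}.

\begin{lemma}\label{cc}
If $a\nd_C b$ and $b\sim_C b'$, then there is $a'$ such that $a'b\equiv_C a'b'\equiv_C ab$ and $a'\nd_C bb'$.
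\end{lemma}
\begin{proof}
Let $\rho$ be given by Lemma \ref{kim} for $a$, $C$ and the length of $bb'$. By extension, choose a continuous chain $(N_i)_{i\le\rho}$ with $Cb\subseteq N_0$, and tuples $a^i\in N_{i+1}$ with $a^i\equiv_{Cb}a$ and $a^i\nd_C N_i$. By symmetry this is a Morley chain for $a$ over $C$.

Let $\bar a=(a^i)_{i<\rho}$. Then $\bar a\nd_C b$ by Lemma \ref{cont}. So after moving the whole chain by an automorphism that fixes $Cb$, we have $\bar ab\equiv_C\bar ab'$. By Lemma \ref{kim} there is $i$ with $bb'\nd_C a^i$. By symmetry, $a'=a^i$ works.
\end{proof}

\begin{lemma}\label{step}
Suppose that $b\sim_C b'$, $d\nd_C bb'$ and $a\nd_C db$. Then there is $a'$ such that $a'd\equiv_C ad$, $a'b'\equiv_C ab$ and $a'\nd_C db'$.
\end{lemma}
\begin{proof}
Let $\Phi$ witness $b\sim_C b'$. Then $I\mapsto\Phi(1+I)$ is a blueprint for $b'$ over $Cb$, and $d\nd_{Cb}b'$. So for a large cardinal $\lambda$ we can embed $\Phi(\lambda)$ in $\ce$ over $C$ and find $d_0$ such that $d_0b_0b_j\equiv_C dbb'$ for $0<j<\lambda$.

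For $0<i<\lambda$, extend the self-embedding of $\Phi(\lambda)$ induced by $j\mapsto i+j$ to an automorphism, and let $d_i$ be the image of $d_0$. Then $d_ib_ib_j\equiv_C dbb'$ for all $i<j$. By Lemma \ref{lascar}(1), $d_ib_i\sim_C d_jb_j$ for some $i<j$. Hence there is $d'$ with $db\sim_C d'b'$. Now apply Lemma \ref{cc} to $a\nd_C db$.
\end{proof}

\begin{theorem}[Amalgamation of Lascar types]\label{it}
Let $C$ be an extension base over which $\nd$ is symmetric. Suppose that $a_1\Leq_C a_2$, $a_1\nd_C d$, $a_2\nd_C b$ and $d\nd_C b$. Then there is $a$ such that $a\equiv_{Cd}a_1$, $a\equiv_{Cb}a_2$ and $a\nd_C db$.
\end{theorem}
\begin{proof}
By Lemma \ref{lascar}(3) there is $b^*$ with $a_1b^*\Leq_C a_2b$. Then $b^*\nd_C a_1$. By extension and Lemma \ref{lascar}(2) there is $D\supseteq Ca_1$ such that $b^*\nd_C D$ and every conjugate of $b^*$ over $D$ has the Lascar type of $b^*$ over $C$. Take $b'\equiv_D b^*$ with $b'\nd_C Ddb$. Thus
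\[ b'\Leq_C b,\qquad a_1b'\equiv_C a_2b,\qquad b'\nd_C a_1db. \]
From $d\nd_C a_1$ and $b'\nd_{Cd}a_1$, left transitivity and symmetry give $a_1\nd_C db'$. From $b\nd_C d$ and $b'\nd_{Cb}d$ they give $d\nd_C bb'$.

Choose $b'=b^0\sim_C\dots\sim_C b^n=b$. By extension, after moving this sequence over $Cbb'$, we have $d\nd_C b^0\dots b^n$. Starting from $a_1$, apply Lemma \ref{step} $n$ times.
\end{proof}

\subsection{Symmetry}
The first-order proof of symmetry reverses a Morley sequence. We cannot do this directly, since Theorem \ref{chain} needs an increasing chain of models. We give two ways around the problem. The first one is used in Section 6.

\begin{defin}
A blueprint $\Phi$ for $b$ over $C$ is \emph{free over $C$} if $\Phi(I)\nd_C\Phi(J)$ whenever $I$ and $J$ are linear orders and $\Phi(I+J)$ is embedded in $\ce$ over $C$.
\end{defin}

\begin{theorem}\label{sym}
Suppose that every tuple has a blueprint that is free over $C$. Then $C$ is an extension base and $\nd$ is symmetric over $C$.
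\end{theorem}
\begin{proof}
Let $\Phi$ be free over $C$, let $\Psi$ extend $\Phi$, and let $\lambda$ be a nonzero ordinal. If $\Psi(\lambda)$ is embedded in $\ce$ over $C$, then
\begin{equation}\label{blocks}
\Psi(0)\nd_C\Phi(\lambda).
\end{equation}
To see this, work in $\Psi(\lambda\cdot\rho)$ for a large $\rho$. The models $\Phi(\lambda\cdot i)$ and the tuples $\Phi([\lambda\cdot i,\lambda\cdot(i+1)))$ form a Morley chain. All of these tuples have the same type over $\Psi(0)$, so Lemma \ref{kim} gives \eqref{blocks}. The case $\lambda=1$ shows that free blueprints are tests. By Lemma \ref{test}, $C$ is an extension base and extension holds over $C$.

Assume that $a\nd_C b$, and let $\Phi$ be a blueprint for $b$ that is free over $C$. Let $\rho$ be given by Lemma \ref{kim} for $a$, $C$ and the length of $b$. We build a continuous chain of extensions $(\Psi_i)_{i\le\rho}$ with $\Psi_0=\Phi$, and tuples $a^i\in\Psi_{i+1}(0)$, such that
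\[ a^i\equiv_{Cb}a\quad\text{and}\quad\Psi_i(0)\nd_C a^i. \]
This is enough. The $\Psi_i(0)$ and the $a^i$ form a Morley chain for $a$ over $C$, so $b\nd_C a^i$ for some $i$, and hence $b\nd_C a$.

Given $\Psi_i$, let $\lambda$ be large enough for Lemma \ref{extract}, and embed $\Psi_i(\lambda)$ in $\ce$ over $\Psi_i(0)$. Since $a\nd_C b$, there is $a'$ with $a'b_j\equiv_C ab$ for all $j<\lambda$. By \eqref{blocks} and extension, after moving $a'$ over $\Phi(\lambda)$, we also have $\Psi_i(0)\nd_C a'$. Lemma \ref{extract} gives an extension $\Psi_{i+1}$ of $\Psi_i$ and $a^i\in\Psi_{i+1}(0)$ such that $a^i\Psi_i(1)\equiv a'\Psi_i(\{j\})$ for some $j$. These are as required.
\end{proof}

The second way is to reverse the sequence and then rebuild the models, using the existence of non-dividing extensions over sets. The same device gives finite character.

\begin{theorem}\label{zfc}
Suppose that every set is an extension base. Then over every set $\nd$ satisfies extension, symmetry, transitivity, finite character and amalgamation of Lascar types.
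\end{theorem}
\begin{proof}
Extension is Lemma \ref{test}. Once we have symmetry, transitivity follows from Lemma \ref{basic}(3) and amalgamation follows from Theorem \ref{it}.

\underline{Symmetry:} Assume that $a\nd_C b$, where $a$ contains $C$. Let $p=\gtp(ba/\emptyset)$ and let $\Theta$ be a blueprint for $a$ over $C$. By Theorem \ref{chain} it suffices to find $(\Theta,p)$-chains of every length.

Let $\lambda$ be large. By extension, choose a continuous chain $(N_i)_{i\le\lambda}$ with $Cb\subseteq N_0$, and $a^i\in N_{i+1}$ with $a^i\equiv_{Cb}a$ and $a^i\nd_C N_i$. Lemma \ref{cont} gives $(a^j)_{j>i}\nd_C a^i$. So $a^i$ is $\Theta$-generic over $(a^j)_{j>i}$. Stretch these data and their witnesses along $\lambda$, with $\Theta\in H(\chi^+)$, and evaluate at the reverse of an infinite cardinal $\rho$. We obtain $b^*$ and $(d_i)_{i<\rho}$ such that $b^*d_i\models p$ and $d_i$ is $\Theta$-generic over $d_{<i}$.

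Let $P_0$ be a model that contains all the $d_i$, and let $M_0$ be the empty set. Given $M_i$ and $P_i$, choose a model $M_{i+1}\supseteq M_id_i$ with $M_{i+1}\nd_{M_id_i}P_i$, and a model $P_{i+1}\supseteq P_iM_{i+1}$. Take unions at limits. For $i<j<\rho$, base monotonicity gives $M_{i+1}\nd_{M_id_{<j}}P_i$. So $M_j\nd_{d_{<j}}d_j$ by Lemma \ref{cont}, and $d_j$ is $\Theta$-generic over $M_j$ by Lemma \ref{basic}(4). Omitting the index $0$, we have a $(\Theta,p)$-chain of length $\rho$.

\underline{Finite character:} By symmetry and induction on cardinality, it is enough to prove the following for each limit ordinal $\delta$. If $(A_i)_{i<\delta}$ is increasing with union $A$ and $A_i\nd_C B$ for all $i$, then $A\nd_C B$. We argue by induction on $\delta$, for all $B$ and $C$ at once. We may assume that the chain is continuous and that $A_0=\emptyset$.

We build an increasing continuous chain of models $N_i\supseteq BCA_i$ such that
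\[ N_i\nd_{CA_i}A_j\quad\text{whenever }i\le j<\delta. \]
Choose $N_0\supseteq BC$ with $N_0\nd_{BC}A$. Choose $N_{i+1}\supseteq N_iA_{i+1}$ with $N_{i+1}\nd_{N_iA_{i+1}}A$. In both cases the requirement follows from symmetry, base monotonicity and left transitivity. At a limit $i<\delta$, base monotonicity gives $N_{i'}\nd_{CA_i}A_j$ for all $i'<i$, and we apply the induction hypothesis to the chain $(N_{i'})_{i'<i}$.

By symmetry $A_{i+1}\nd_{CA_i}N_i$ for all $i$. Lemma \ref{cont} now gives $A\nd_C B$.
\end{proof}

\section{The existence of simple independence relations}

In this section we prove the main theorem. Hypothesis \ref{ntp} is no longer assumed.

\subsection{Counting types}
This subsection does not use large cardinals. The two arguments below are those of \cite[5.11, 5.12]{GM21} and \cite[3.6]{GM21}, which go back to \cite{Les00} and \cite{Cas99}. We include them because we need saturated bases and long tuples.

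\begin{lemma}\label{count}
Each of the following implies the next.
\begin{enumerate}
\item For some regular $\mu_0>\LS(\K)$, there is a simple independence relation $\dnf$ over $\mu_0$-saturated models.
\item For every $\alpha$ there is $\nu$ such that $NT^\alpha(\mu,\lambda)\le\lambda^\nu+2^\mu$ for all infinite $\mu=\mu^\nu\le\lambda$.
\item $\K$ does not have the $2$-tree property.
\end{enumerate}
\end{lemma}
\begin{proof}
\fbox{$(1)\to(2)$} Here saturated means $\mu_0$-saturated. Let $\lambda_0$ and $\theta$ witness uniform local character, and let $\nu=2^{|\alpha|+\lambda_0+\theta+\mu_0}$. Consider $(\lambda^\nu+2^\mu)^+$ types $\gtp(a_\xi/B_\xi)$ of length $\alpha$, where $|B_\xi|\le\mu$ and the $B_\xi$ lie in a set of size $\lambda$. Put this set inside a saturated $M$ of size at most $\lambda^\nu$. By local character and counting, we may assume that there is a saturated $R\lea M$ of size at most $\nu$ with $a_\xi\dnf_R M$ for all $\xi<(2^\mu)^+$.

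Build an increasing continuous chain $(M_\xi)_{\xi<(2^\mu)^+}$ of submodels of $M$ of size at most $2^\mu$, such that $M_0=R$ and $M_{\xi+1}$ is saturated and contains $B_\xi$. If $\xi$ has cofinality $\mu^+$, then $M_\xi$ is saturated. By local character and base monotonicity, there is then a saturated $R_\xi$ of size at most $\mu$ with $R\lea R_\xi\lea M_\xi$ and $B_\xi\dnf_{R_\xi}M_\xi$.

By Fodor's lemma and counting, there are $\xi<\zeta$ with $R_\xi=R_\zeta=R'$ and $a_\xi\equiv_{R'}a_\zeta$. We have $B_\zeta\dnf_{R'}B_\xi$, $a_\xi\dnf_{R'}B_\xi$ and $a_\zeta\dnf_{R'}B_\zeta$. By type-amalgamation the two types are consistent.

\fbox{$(2)\to(3)$} Suppose that the $2$-tree property holds for tuples of length at most an infinite $\chi$. By repeating coordinates we may assume that the types have length exactly $\chi$. Take $\nu$ as in (2) for $\alpha=\chi$, and increase it so that $\nu\ge\chi$. Let $\rho=\nu^+$ and $\mu=2^\rho$, and let $\lambda>2^\mu$ be a strong limit cardinal of cofinality $\rho$. Then $\lambda^{<\rho}=\lambda^\nu=\lambda$.

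Take a $2$-tree of height $\rho$ and width $\lambda$. For each branch, take the type of one of its realizations over the parameters along it. These types are pairwise inconsistent. So $NT^\chi(\mu,\lambda)\ge\lambda^\rho>\lambda=\lambda^\nu+2^\mu$, a contradiction.
\end{proof}

The next example shows that the bases have to be restricted.

\begin{example}\label{literal}
Let $\K$ consist of the structures with a unary predicate $P$ and an equivalence relation $E$ on $P$ with at most two classes, ordered by substructure. This AEC has a monster model. There are at most $\lambda^{|\alpha|+\aleph_0}$ types of length $\alpha$ over a model of infinite size $\lambda$. So $\K$ does not have the tree property, by Lemma \ref{count} and Corollary \ref{tp-equiv}.

Suppose that $\dnf$ is a simple independence relation over all models. Take $M$ with $P^M=\emptyset$, so that all elements of $P$ have the same type over $M$. By existence, some element of $P$ is independent over $M$ from a pair of inequivalent elements. By invariance, for each $b\in P$ both $E(x,b)$ and $\neg E(x,b)$ have solutions in $P$ that are independent from $b$ over $M$. In particular there are equivalent elements $b\dnf_M b'$. Type-amalgamation now gives $x$ with $E(x,b)$ and $\neg E(x,b')$, which is impossible.
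\end{example}

\subsection{Ultrapowers}
Following \cite{BaMa14}, a cardinal $\kappa>\sigma$ is \emph{$\sigma^+$-strongly compact} if every $\kappa$-complete filter extends to a $\sigma^+$-complete ultrafilter. A strongly compact $\kappa$ has this property for all $\sigma<\kappa$. The property passes to larger cardinals.

\begin{hypothesis}
In the rest of this section, $\kappa>\LS(\K)$ is a regular $\LS(\K)^+$-strongly compact cardinal. All ultrafilters are $\LS(\K)^+$-complete.
\end{hypothesis}

\begin{fact}[{\cite[4.3]{Bon14}}]\label{los}
$\K$ and the class of $\K$-embeddings are closed under ultraproducts by $\LS(\K)^+$-complete ultrafilters. The diagonal map into such an ultrapower is a $\K$-embedding.
\end{fact}

We will use the following consequence. Suppose that $N_s\lea N$, that each element of $N$ is in $N_s$ for $U$-almost all $s$, and that $f_s:N_s\to M_s$ are $\K$-embeddings. Then $n\mapsto[f_s(n)]_U$ is a $\K$-embedding of $N$ into $\prod_sM_s/U$. Indeed, each submodel of $N$ of size at most $\LS(\K)$ is contained in almost all $N_s$, and $N$ is the directed union of these submodels. We call this embedding the \emph{$U$-limit} of the $f_s$.

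\begin{lemma}\label{functor}
Let $S:\K\to\K$ be a functor with a natural transformation $\eta:\mathrm{id}\to S$, and let $M\lea N$ be models. If $S(N)$ is embedded in $\ce$ so that $\eta_N$ is the inclusion, then $S(M)\nd_M N$.
\end{lemma}
\begin{proof}
Let $\Phi$ be a blueprint for $N$ over $M$. The functor $n\mapsto S(\Phi(n))$ defines a blueprint $\Psi$, and $\eta$ gives a map $\Phi\to\Psi$. The embedding $S(N)\to S(\Phi(1))$ is over $N$ and sends $S(M)$ into $S(\Phi(0))=\Psi(0)$. Apply Lemma \ref{basic}(1).
\end{proof}

The hypothesis of the next lemma is a version of the coheir relation of \cite{MaSh90} and \cite{BoGr17}.

\begin{lemma}\label{coheir}
Let $M_0\lea M\lea N$ and $M_0\lea N_0\lea N$ be models. Suppose that for every $N'\lea N$ of size less than $\kappa$ there is a $\K$-embedding $N'\to N_0$ that fixes $N'\cap N_0$ and maps $N'\cap M$ into $M_0$. Then there are an ultrafilter $U$ and a $\K$-embedding $N\to N_0^U$ that is the diagonal map on $N_0$ and sends $M$ into $M_0^U$. In particular $M\nd_{M_0}N_0$.
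\end{lemma}
\begin{proof}
On the set of these $N'$, the sets $\{N':n\in N'\}$ for $n\in N$ generate a proper $\kappa$-complete filter. Extend it to an ultrafilter $U$ and take the $U$-limit of the given embeddings. The last assertion is Lemma \ref{functor} for the ultrapower functor.
\end{proof}

\begin{lemma}\label{free}
Let $M$ be a $\kappa$-saturated model.
\begin{enumerate}
\item Every tuple has a blueprint that is free over $M$.
\item If $a\equiv_M a'$, then $a\Leq_M a'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $a$ be a tuple and let $N$ be a model that contains $Ma$. By saturation, Lemma \ref{coheir} applies with $M$ in the roles of $M_0$ and $N_0$, and with $N$ in the other two roles. So there are an ultrapower functor $T$, with diagonal map $\eta:\mathrm{id}\to T$, and an embedding $e:N\to T(M)$ over $M$.

(1) For a finite linear order $u$, let $T^u$ be the composite of copies of $T$ indexed by $u$, with the least index outermost. For $u\subseteq v$, inserting $\eta$ at the missing indices gives a natural transformation $T^u\to T^v$. These transformations compose correctly because $\eta$ is natural. For an arbitrary linear order $I$, let $T^I$ be the colimit of the $T^u$ for finite $u\subseteq I$. Then $\Phi(I)=T^I(M)$ is a blueprint. Using $e$, place it as a blueprint for $a$ over $M$.

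For finite $u\subseteq I$ and $v\subseteq J$, the maps $T^u(T^v(M))\to T^I(T^J(M))$ are compatible. They give a $\K$-embedding $\Phi(I+J)\to T^I(\Phi(J))$. On $\Phi(J)$ this is the natural map, and on $\Phi(I)$ it is $T^I$ applied to $M\to\Phi(J)$. So Lemma \ref{functor} with $S=T^I$ gives $\Phi(I)\nd_M\Phi(J)$.

(2) Let $g$ fix $M$ and send $a$ to $a'$. Let $N^*$ be a model that contains $N$ and $g[N]$, and embed $T(N^*)$ in $\ce$ over $N^*$. Let $t=e(a)\in T(M)$, and let $c\in\ce$ be its image under $T(M)\to T(N^*)$. The embedding $T(e):T(N)\to T(T(M))=\Phi(2)$ is over $M$, and it sends $c$ to $t_0$ and $a$ to $t_1$. Hence $c\sim_M a$. The same argument with $eg^{-1}:g[N]\to T(M)$ gives $c\sim_M a'$.
\end{proof}

\begin{lemma}\label{heir}
Let $M$ be $\kappa$-saturated and let $a$ have length $\alpha$. There is a $\kappa$-saturated $M_0\lea M$ with $\|M_0\|\le(|\alpha|+2)^{<\kappa}$ and $M\nd_{M_0}a$.
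\end{lemma}
\begin{proof}
Let $N$ be a model that contains $Ma$, and let $\nu$ be a large regular cardinal. Take $X\prec(H(\nu),\in,\K,\lea)$ of size $(|\alpha|+2)^{<\kappa}$ that is closed under sequences of length less than $\kappa$, with $M$, $N$ and the entries of $a$ among its elements. Then $H(\kappa)\subseteq X$.

Let $N_0=N\cap X$ and $M_0=M\cap X$. These are the directed unions of the submodels of $N$ and of $M$ that belong to $X$ and have size less than $\kappa$. So they are models.

Let $N'\lea N$ have size less than $\kappa$, and take an isomorphism $h:N''\to N'$ with $N''\in H(\kappa)$. The set $h^{-1}[M]$ and the restriction of $h$ to $h^{-1}[N_0]$ belong to $X$. By elementarity, $X$ contains a $\K$-embedding $h':N''\to N$ that extends this restriction and maps $h^{-1}[M]$ into $M$. Then $h'h^{-1}:N'\to N_0$ is as in Lemma \ref{coheir}. Therefore $M\nd_{M_0}N_0$.

These embeddings also move any tuple of $M$ of length less than $\kappa$ into $M_0$, over any given subset of $M_0$ of size less than $\kappa$. So $M_0$ is $\kappa$-saturated.
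\end{proof}

\begin{lemma}\label{witness}
If $A_0\nd_C B_0$ for all $A_0\subseteq A$ and $B_0\subseteq B$ of size less than $\kappa$, then $A\nd_C B$.
\end{lemma}
\begin{proof}
Let $\Phi$ be a blueprint for $B$ over $C$, and embed $\Phi(\theta)$ in $\ce$ over $C$. Let $N$ be a model that contains $ABC$. For each pair $s=(A_0,B_0)$, there are automorphisms $(g^s_\alpha)_{\alpha<\theta}$ that agree with each other on $A_0$ and satisfy $g^s_\alpha(b)=b_\alpha$ for $b\in B_0\cup C$. Let $M_s$ be a model that contains $\Phi(\theta)$ and all the $g^s_\alpha[N]$.

Take an ultrafilter $U$ on the set of pairs such that each element of $A$ is in almost every $A_0$ and each element of $B$ is in almost every $B_0$. Embed $\prod_sM_s/U$ in $\ce$ over the diagonal copy of $\Phi(\theta)$. Let $g_\alpha$ be the $U$-limit of the $g^s_\alpha\rest N$. The $g_\alpha$ agree on $A$, and $g_\alpha(b)=b_\alpha$ for $b\in B\cup C$. So their common value on $A$ realizes the required types.
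\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $\K$ be an AEC with a monster model and let $\kappa>\LS(\K)$ be a regular $\LS(\K)^+$-strongly compact cardinal. The following are equivalent.
\begin{enumerate}
\item $\K$ does not have the tree property.
\item $\K$ does not have the $2$-tree property.
\item $\nd$ is symmetric over $\kappa$-saturated models.
\item $\nd$ has local character over $\kappa$-saturated models.
\item $\nd$ is a simple independence relation over $\kappa$-saturated models, and it has the $(<\kappa)$-strong witness property.
\item For some regular $\mu>\LS(\K)$, there is a simple independence relation over $\mu$-saturated models.
\item For every $\alpha$ there is $\nu$ such that $NT^\alpha(\mu,\lambda)\le\lambda^\nu+2^\mu$ for all infinite $\mu=\mu^\nu\le\lambda$.
\end{enumerate}
\end{theorem}
\begin{proof}
Corollary \ref{tp-equiv} gives $(1)\leftrightarrow(2)$. Clearly $(5)\to(3)$ and $(5)\to(6)$. Lemma \ref{count} gives $(6)\to(7)\to(2)$, and Lemma \ref{heir} gives $(3)\to(4)$. Two implications remain.

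\fbox{$(4)\to(1)$} Suppose that the tree property holds for tuples of length at most $\chi$. Let $\rho\ge\kappa$ be regular and greater than the local character bounds for these lengths. Take $a$, $(M_i)_{i<\rho}$ and $(b_i)_{i<\rho}$ from Lemma \ref{branch} with $\mu=\kappa$. Then $M=\bigcup_iM_i$ is $\kappa$-saturated. So $a\nd_R M$ for some $R\lea M$ of size less than $\rho$. Choose $i$ with $R\subseteq M_i$. Then $a\nd_{M_i}b_i$ by Lemma \ref{basic}(2), contrary to the choice of $b_i$.

\fbox{$(1)\to(5)$} Let $M$ be $\kappa$-saturated. By Lemma \ref{free}(1) and Theorem \ref{sym}, $M$ is an extension base and $\nd$ is symmetric over $M$. Together with Lemma \ref{basic}, this gives clauses (1) to (4) of Definition \ref{simple}. Type-amalgamation follows from Lemma \ref{free}(2) and Theorem \ref{it}, using extension (Lemma \ref{test}) to pass from $A\cup B$ to $D$. Uniform local character, with the bound $2^{<\kappa}+|\alpha|^{<\kappa}$, follows from Lemma \ref{heir} and symmetry over $M_0$. The strong witness property is Lemma \ref{witness}.
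\end{proof}

\section{Supersimple independence relations and tameness}

In this section we determine the strength of the statement that supersimplicity implies tameness.

An AEC is \emph{$(<\kappa)$-tame} if types of single elements over models are determined by their restrictions to subsets of size less than $\kappa$. It is \emph{tame} if this holds for some $\kappa$. A simple independence relation over all models is \emph{supersimple} \cite[7.1]{GM21} if, for every element $a$ and every increasing continuous chain $(M_i)_{i\le\delta}$ with $\delta$ a limit, there is $i<\delta$ with $a\dnf_{M_i}M_\delta$.

The class below and the proof of Lemma \ref{nontame} are a streamlined form of the construction of Boney and Unger \cite{BoUn17}, which builds on work of Shelah and on \cite{BaSh08}. What we add is Lemma \ref{supersimple}.

Fix an infinite cardinal $\sigma$ with $\sigma^{\aleph_0}=\sigma$. Let $G$ be the group of finite subsets of $\sigma$ under symmetric difference, written additively.

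\begin{defin}
A member of $\K^\sigma$ has three possibly empty sorts $P$, $Q$ and $T$, and the following structure.
\begin{itemize}
\item A surjection $T\to P\times Q$, given by its two coordinates.
\item A free action of $G$ on $T$, given by unary functions, whose orbits are the fibers of this surjection.
\item Arbitrary relations $V\subseteq T$ and $R\subseteq T\times T$.
\end{itemize}
The class is ordered by substructure.
\end{defin}

This is an AEC with L\"owenheim--Skolem number $\sigma$. For a set $A$, let $\supp(A)$ consist of the elements of $P\cup Q$ that are in $A$ or are coordinates of elements of $A\cap T$. The least submodel $\cl(A)$ that contains $A$ consists of $\supp(A)$ and the fibers over pairs from it.

\begin{lemma}\label{supersimple}
$\K^\sigma$ has a monster model. The relation
\[ A\dnf_M B\iff\supp(A)\cap\supp(B)\subseteq M \]
is a supersimple independence relation with finite character.
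\end{lemma}
\begin{proof}
Suppose that finitely many members of $\K^\sigma$ intersect pairwise in common submodels. Then they have a common extension: take their union, and add a new fiber over each pair in $P\times Q$ that does not have one. This gives disjoint amalgamation, and hence a monster model and the existence axiom.

Clauses (1) to (3) of Definition \ref{simple} and finite character are immediate. For uniform local character take $M_0=\cl(\supp(a)\cap M)$. The condition on chains holds because an element has finite support.

For type-amalgamation, use the notation of Definition \ref{simple}(5). Since $a_1\equiv_M a_2$, there is a common copy $(X,a)$ over $M$ of $(\cl(Ma_1),a_1)$ and $(\cl(Ma_2),a_2)$. Choose it so that $X\cap\cl(D)=M$. Since $\cl(Ma_1)\cap\cl(A)=M$, we can extend $X\cup\cl(A)$ by new elements to a copy $Y_1$ of $\cl(Aa_1)$ over $\cl(A)$ in which $a$ corresponds to $a_1$. Define $Y_2$ from $B$ and $a_2$ in the same way, using different new elements. Then
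\[ Y_1\cap\cl(D)=\cl(A),\qquad Y_2\cap\cl(D)=\cl(B),\qquad Y_1\cap Y_2=X, \]
where the last equality uses $A\dnf_M B$. Take a common extension of $Y_1$, $Y_2$ and $\cl(D)$, and embed it in the monster model over $\cl(D)$. The image of $a$ is as required.
\end{proof}

\begin{lemma}\label{nontame}
If $\kappa>\sigma$ and $\K^\sigma$ is $(<\kappa)$-tame, then $\kappa$ is $\sigma^+$-strongly compact.
\end{lemma}
\begin{proof}
Let $F$ be a $\kappa$-complete filter on a set $D$. Call a subset of $D$ \emph{positive} if it meets every member of $F$. For $f:D\to\sigma$, let $S_f=\{i<\sigma:f^{-1}\{i\}\text{ is positive}\}$. Then $f^{-1}[S_f]\in F$. For $e:\sigma\to\sigma$, let $e_*$ be the endomorphism of $G$ with $e_*\{i\}=\{e(i)\}$.

Let $M$ have $Q={}^D\sigma$ and $P=T=\emptyset$. For $\ell\in\{0,1\}$, extend it to $N_\ell$ with $P=\{x\}$, $T=Q\times G$, the translation action, and
\begin{align*}
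V&=\{(f,g):g\subseteq S_f\text{ and }|g|\equiv\ell\pmod2\},\\
R&=\{((f,g),(e\circ f,e_*g)):f\in Q,\ g\in G,\ e:\sigma\to\sigma\}.
\end{align*}
If $A\subseteq Q$ has size less than $\kappa$, choose $d\in D$ with $f(d)\in S_f$ for all $f\in A$. Then $(f,g)\mapsto(f,g+\{f(d)\})$ defines an isomorphism over $A\cup\{x\}$ between the closures of $A\cup\{x\}$ in $N_0$ and in $N_1$. So by tameness $x$ has the same type over $M$ in $N_0$ and in $N_1$.

Hence there is an isomorphism $N_0\to N_1$ over $M$. It has the form $(f,g)\mapsto(f,g+g_f)$. Since it preserves $V$, the set $g_f$ is contained in $S_f$ and has odd size. Since it also preserves $R$, and $S_f$ is contained in the range of $f$, we have $g_{e\circ f}=e_*g_f$. In particular $|g_{e\circ f}|\le|g_f|$.

As $\sigma^{\aleph_0}=\sigma$, any countably many members of $Q$ factor through a single one. So some $f^*$ maximizes $|g_{f^*}|$. Fix $i^*\in g_{f^*}$ and identify $\sigma\times\sigma$ with $\sigma$. For each $f$, maximality implies that the first projection maps $g_{(f^*,f)}$ bijectively onto $g_{f^*}$. Let $(i^*,u(f))$ be the element above $i^*$. Then $u(f)\in S_f$. Applying $\mathrm{id}\times e$, which is injective on $g_{(f^*,f)}$, we get $u(e\circ f)=e(u(f))$.

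Let $U$ consist of the subsets of $D$ whose characteristic function is sent to $1$ by $u$. Then $f^{-1}[Y]\in U$ if and only if $u(f)\in Y$. Any finitely many subsets of $D$ are preimages under a single $f$, so $U$ is an ultrafilter. It contains a piece of every partition into $\sigma$ pieces, so it is $\sigma^+$-complete. Its members are positive, so it extends $F$.
\end{proof}

\begin{theorem}\label{tame}
The following are equivalent.
\begin{enumerate}
\item For every infinite $\sigma$ there is a $\sigma^+$-strongly compact cardinal above $\sigma$.
\item Every AEC with a monster model and a simple independence relation is tame.
\item Every AEC with a monster model and a supersimple independence relation is tame.
\end{enumerate}
\end{theorem}
\begin{proof}
Under (1) every AEC with a monster model is tame, by the argument of \cite{Bon14}. Indeed, let $\kappa>\LS(\K)$ be regular and $\LS(\K)^+$-strongly compact. Suppose that $a\equiv_A a'$ for all $A\subseteq M$ of size less than $\kappa$. As in Lemma \ref{witness}, a $U$-limit of witnessing automorphisms fixes $M$ and sends $a$ to $a'$. So (1) implies (2).

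Clearly (2) implies (3). Finally, (3) implies (1) by Lemmas \ref{supersimple} and \ref{nontame}, applied to arbitrarily large $\sigma=\sigma^{\aleph_0}$.
\end{proof}

\begin{remark}
Since $\sigma^+$ is not strongly compact, Lemma \ref{nontame} shows in ZFC that $\K^\sigma$ is not $(<\sigma^+)$-tame. Independent extensions in $\K^\sigma$ are not unique, because $V$ is arbitrary on new fibers. So $\K^\sigma$ also provides the first two examples requested in \cite[Question 8.7]{GM21}.
\end{remark}

\section{Future work}

The large cardinal in Theorem \ref{main} is used only to produce free blueprints, to identify types with Lascar types over saturated models, and to prove Lemmas \ref{heir} and \ref{witness}. Theorem \ref{tame} shows that a proof in ZFC could not begin by establishing tameness.

\begin{question}
Is it provable in ZFC that an AEC with a monster model and without the tree property has a simple independence relation over $\mu$-saturated models for some $\mu$?
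\end{question}

Theorem \ref{chain} bounds the number of times that one instance of dividing can be repeated, and the bound depends on the size of its parameters. Local character asks for a bound that does not.

\begin{question}
Under the hypotheses of Theorem \ref{zfc}, does $\nd$ have local character?
\end{question}

In a first-order theory it is enough to check the tree property for formulas in one free variable.

\begin{question}
If an AEC has the tree property, is this witnessed by types of single elements over sets of some fixed size?
\end{question}

Free blueprints exist over $\kappa$-saturated models whether or not the tree property holds, and they behave like coheir sequences. This suggests using them to define Kim-dividing.

\begin{question}
Under a large cardinal assumption, does the failure of a suitable form of SOP$_1$ give an independence relation over saturated models like the NSOP$_1$-like relations of \cite{Kam24}?
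\end{question}

\end{document}
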